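# All-Genus Amplitudes on $\mathbb C^2/\mathbb Z_n$ and the Tree Level Amplitudes of the $\mathcal N=2$ Minimal String

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the twist field amplitudes of the $\mathcal N=4$ topological string on $\mathbb C^2/\mathbb Z_n$ at every genus $g$ and for every number $N\ge3$ of insertions ($N\ge4$ on the sphere). They equal $n^{2g-1}(3g-4+N)!/(24^g g!)$ times the volume of a moduli space of flat $SU(2)$ connections. From the genus zero case we derive, without heterotic/type II duality, all tree level amplitudes of the moduli in the $\mathcal N=2$ minimal string. Up to sign, each is a product of two factorials and an $SU(2)_{n-2}$ fusion multiplicity. This establishes the four point function conjectured by Aharony, Fiol, Kutasov and Sahakyan. It also shows that the known match with the $(1,n)$ minimal bosonic string does not extend to all amplitudes.

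## 1. Introduction

The $\mathcal N=2$ string describes self-dual gravity in four dimensions [1] and is equivalent to the $\mathcal N=4$ topological string [2]. In flat space almost all of its amplitudes vanish, so it is natural to turn to the $A_{n-1}$ ALE spaces. Their moduli space offers two exact world-sheet descriptions. One is the orbifold $\mathbb C^2/\mathbb Z_n$. The other is the coset
$$\left[\frac{SL(2,R)_n}{U(1)}\times\frac{SU(2)_n}{U(1)}\right]\Big/\mathbb Z_n ,\tag{1.1}$$
which describes $n$ NS5-branes on a circle [3] and defines the $\mathcal N=2$ minimal string. Its moduli come from states $V_h$ with $h=1,\frac32,\dots,\frac n2$, which we label by $r=n+1-2h$.

Aharony, Fiol, Kutasov and Sahakyan [4] predicted from heterotic/type II duality that the four point function on (1.1) is $\min\{r_i,n-r_i\}$, and noticed that this is a fusion multiplicity. Sahakyan and Takayanagi [5] rewrote the four and five point functions, and two families of higher ones, as correlators of the $(1,n)$ minimal bosonic string. Niarchos [6] obtained similar results. These correlators were evaluated in [5] only for $n=2$, and the generic amplitudes with $N\ge6$ were left open. Four point integrals at low levels were later studied in [7], and duality was used to find the four point function on the moduli space of K3 [8,9]. Tree amplitudes on $\mathbb Z_2$ orbifolds were studied in [10].

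Less is known at higher genus. Ooguri and Vafa [11] found the partition function on $T^2\times R^2$, up to an undetermined constant at each $g\ge3$. On K3 the genus $g$ amplitude maps to heterotic amplitudes starting at genus $g+1$ [12], so duality does not evaluate it.

Our first result is the amplitude of $N$ twist fields on $\mathbb C^2/\mathbb Z_n$, with twists $k_i\in\{1,\dots,n-1\}$ and $\sum k_i=ns$. For $g\ge1,\ N\ge3$ and for $g=0,\ N\ge4$ we find
$$A_{g,N}=\frac{n^{2g-1}(3g-4+N)!}{24^g\,g!}\;\mathcal V_g,\qquad
\mathcal V_g=2^{2-g}\sum_{\ell\ge1}(-1)^{s(\ell+1)}\frac{\prod_i\sin(\pi\ell k_i/n)}{(\pi\ell)^{2g-2+N}}.\tag{1.2}$$
The sum $\mathcal V_g$ is Witten's volume [13] of the space of flat $SU(2)$ connections with holonomy angles $\pi k_i/n$ and central twist $(-1)^s$.

Our second result gives every tree amplitude of the $V_h$ on (1.1). Suppose that the left-moving supercurrents on the $N-4$ raised vertices are $K$ copies of $G^-$ and $L$ copies of $\tilde G^-$. The amplitude vanishes unless the right-movers have the same $K$ and $L$, and $\sum r_i-K+L=ns$ with $s$ an integer. In that case
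$$\mathcal A_N=\pm K!\,L!\;D_s,\qquad
D_s=\frac2n\sum_{j=1}^{n-1}(-1)^{s(j+1)}\frac{\prod_i\sin(\pi jr_i/n)}{\sin^{N-2}(\pi j/n)}.\tag{1.3}$$
By the Verlinde formula, $D_s$ is the multiplicity of spin $0$ ($s$ even) or spin $\frac{n-2}2$ ($s$ odd) in the $SU(2)_{n-2}$ fusion product of the spins $\frac{r_i-1}2$.

The derivation of (1.2) uses free field rules and published theorems of algebraic geometry. That of (1.3) also uses the standard description of the ALE moduli space and a supersymmetry constraint from [9]. We do not derive higher genus amplitudes on the coset itself.

Section 2 fixes the setting. Sections 3 and 4 derive (1.2) and (1.3), and section 5 discusses what remains open. Appendix A treats the boundary of the moduli space of curves. Appendix B answers a question of [5] about topological gravity.

## 2. $\mathcal N=4$ Topological String on ALE Spaces

### 2.1 Notations

Put $\omega=e^{2\pi i/n}$. The moduli of the $A_{n-1}$ sigma model are $n$ points $X_a\in\mathbb R^4$, $a=0,\dots,n-1$, up to a common translation. The difference $X_a-X_b$ collects the three hyper-Kähler periods and the $B$-field on the two-cycle $\alpha_{ab}$. The $B$-field direction is a unit vector $\mathbf e$, and $X_a\sim X_a+\mathbf e$. The moduli space is flat, and the CFT is regular away from the walls $X_a-X_b\in\mathbb Z\,\mathbf e$ [14].

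The physical states that we consider are vectors $\phi\in\mathbb C^n$ modulo $(1,\dots,1)$. We write
$$\alpha_{ab}(\phi)=\phi_a-\phi_b,\qquad \partial^\mu_\phi=\sum_a\phi_a\,\frac{\partial}{\partial X_a^\mu}.$$
The orbifold sits at $X^0_a=(a/n)\,\mathbf e$. Its twist fields are the Fourier modes [14,15]
$$(\phi_k)_a=\frac{\omega^{(a+1/2)k}}{2\pi i\,n},\qquad k=1,\dots,n-1.\tag{2.1}$$
The common scale in (2.1) is justified in section 4.1.

### 2.2 Definition of the Amplitudes

The twisted supercurrents $G^-$ and $\tilde G^+$ depend linearly on a doublet $u_L$, and their right-moving partners on $u_R$. The product $\nu=u_L\otimes u_R$ is a null vector in $\mathbb C^4$. Set
$$d=3g-3+N,\qquad \rho=2g-2+N.$$
Following [2], the amplitudes for $g\ge1$ and $g=0$ are
$$A_{g,N}=\frac1{g!}\int_{\mathcal M_{g,N}}\Big\langle\prod_{i=1}^{d}|G^-(\mu_i)|^2\Big[\int\tilde G^+_L\tilde G^+_R\Big]^{g-1}\!\int J_LJ_R\;\prod_i\phi_i\Big\rangle,$$
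$$A_{0,N}=\int_{\mathcal M_{0,N}}\Big\langle|J^{--}(\mu_1)|^2\prod_{i=2}^{d}|G^-(\mu_i)|^2\prod_i\phi_i\Big\rangle .\tag{2.2}$$
The symmetry factor $1/g!$ is our convention. The currents are treated as holomorphic, with no contact terms between left and right movers.

An extra insertion is a covariant derivative on the moduli space [2], which here is a flat derivative:
$$A_{g,N+1}=\nu\cdot\partial_{\phi_{N+1}}A_{g,N}.\tag{2.3}$$
At tree level each of the $N-4$ raised vertices may carry its own $\nu$. We use the standard treatment of their collisions, in which each of them still generates the covariant derivative $\nu\cdot\partial_\phi$.

### 2.3 The $\mathcal N=2$ Minimal String

Write $X_a=(Z_a,W_a)\in\mathbb C^2$. The coset (1.1) is the limit
$$Z_a=\epsilon\,\omega^a,\qquad W_a=0,\qquad \epsilon\to0,\tag{2.4}$$
with $\epsilon$ absorbed into the string coupling [3,4].

The state $V_h$ deforms the polynomial $\prod_a(x-Z_a)$ by $x^{n-2h}$. This moves $Z_a$ in proportion to $\omega^{a(1-2h)}$, so
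$$(V_h)_a=\omega^{ar},\qquad r=n+1-2h.\tag{2.5}$$
In this normalization all $V_h$ have the same Zamolodchikov norm. With a suitable choice of phases, $G^-_LG^-_R$ and $\tilde G^-_L\tilde G^-_R$ generate $\partial_Z$ and $\partial_{\bar Z}$. The two mixed products generate $\partial_W$ and $\partial_{\bar W}$.

## 3. Scattering Amplitudes on $\mathbb C^2/\mathbb Z_n$

We first show that (2.2) is a volume in period coordinates. We then turn this volume into an intersection number and evaluate it. Analogous relations between volumes and intersection numbers are known for strata of abelian differentials [16].

### 3.1 Free Field Correlators

The $SU(2)$ that commutes with $\mathbb Z_n$ rotates $u_L$ and $u_R$ together. The amplitude is therefore proportional to $(\nu\cdot\mathbf e)^{4g-4+N}$, and we set $2\nu\cdot\mathbf e=-1$.

The sum over twisted sectors replaces $\mathcal M_{g,N}$ by the stack $M$ of $\mathbb Z_n$ covers $\hat C\to C$ with monodromy $k_i$ at the marked points $z_i$. Let $\mathcal L$ be the associated flat line bundle. Let $E_\pm$ be the spaces of square integrable holomorphic one-forms with values in $\mathcal L^{\pm1}$, and let $\rho_\pm$ be their dimensions. Then
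$$H=H^1(C\setminus\{z_i\};\mathcal L)=E_+\oplus\overline{E_-},\qquad \rho_++\rho_-=\rho .$$
The bundle $H$ is flat over $M$. So is the Hermitian form $(\beta,\beta')=\frac i{2\pi}\int\beta\wedge\bar\beta'$, which is positive on $E_+$ and negative on $\overline{E_-}$. We put $E=E_+\oplus E_-$.

Let $P=(P^+,P^-)$ be the $u_L$ component of $\partial X$. Let $\psi$ and $\chi$ be the twisted fermions of spin one and spin zero. The currents are
$$G^-=P\times\psi\equiv P^+\psi^--P^-\psi^+,\quad \tilde G^+=\chi\cdot P,\quad J=\chi\cdot\psi,\quad J^{--}=\psi^+\psi^-.$$
There is no $PP$ contraction, and the contraction of $P$ with its right-moving partner is the reproducing kernel of $E$ (compare eq. (4.4) of [11]). By Wick's theorem we may treat $P=(p,q)$ as a Gaussian random element of $E$, with the right-movers given by complex conjugation.

The non-zero mode determinants cancel between bosons and fermions, which normalizes the twist fields as in orbifold Gromov–Witten theory. The zero modes of $\psi$ span $E$, and $\chi$ has none.

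Fix $P$, and choose a basis $P,S_2,\dots,S_\rho$ of $E$ with unit volume. For $v\in C$ let $S_v=\langle\psi\;\chi\cdot P(v)\rangle$. This is a meromorphic form with a single simple pole at $v$, of residue $P(v)$. Hence $P\times S_v$ is regular at $v$. Like $P\times S_A$, it is a quadratic differential with at most simple poles at the $z_i$, that is, a cotangent vector to $M$.

Place $\tilde G^+$ at $v_1,\dots,v_{g-1}$ and a point-split $J$ at $v_g$. For each component $\chi_\pm\psi^\pm$ of $J$, the fermion correlator is a determinant of size $d+1$. Its columns are the $\rho$ zero modes and the $g$ propagators. Its rows are the $d$ functionals $(\mu_i,P\times\,\cdot\,)$ and evaluation at $v_g$.

Since $P\times P=0$, the column of the zero mode $P$ has only one non-zero entry, $P^\pm(v_g)$. We expand along this column and sum over $\pm$, which turns the last propagator into $S_{v_g}$. Up to sign, the left-moving integrand is therefore
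$$\bigwedge_{A=2}^{\rho}(P\times S_A)\wedge\bigwedge_{j=1}^g\big[(P\times S_{v_j})\wedge dv_j\big].\tag{3.1}$$
For $g=0$ the zero mode $P$ must be absorbed by $J^{--}$, and (3.1) holds again.

If $E_+$ or $E_-$ is zero, which requires $g=0$, then (3.1) vanishes. So does the class $c_{\rho-1}(E)$ that appears below, by the Mumford relation. We may thus assume $\rho_\pm\ge1$.

### 3.2 Period Coordinates

For $\beta\in H$ define the relative period
$$x_j(\beta)=\frac1{\lambda-1}\oint\beta .$$
Here the harmonic representative is integrated along a loop based at $v_j$ with holonomy $\lambda\ne1$. On an exact form $d\Xi$ this expression gives $\Xi(v_j)$. A different loop therefore changes $x_j$ by a locally constant functional on $H$.

It follows that $\theta_j=dx_j$ is a well-defined closed one-form with values in $H^*\otimes\mathcal L_{v_j}$. It lives on the $g$-fold fibre product $\mathcal C^g$ of the universal curve over $M$. We also put $y_j(q)=\overline{x_j(\bar q)}$.

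A variation of $(C,v_j,P)$ consists of a Beltrami differential $\mu$, supported away from all marked points, and a closed form $\delta P$ whose $(0,1)$ part is $\mu P$. For meromorphic $S$ we have, up to a numerical constant,
$$(\mu,P\times S)=\int\big(\delta P^+\wedge S^--\delta P^-\wedge S^+\big).\tag{3.2}$$

Take first $S\in E$. By (3.2), the one-forms $P\times S$ are the components of the variation of the cohomology class $[P]$ transverse to $E$. The component $S=P$ is the variation of $p\cdot q\equiv(p,\bar q)$, which vanishes identically. The components along $E$ are supplied by the Gaussian measure. Together they give the natural volume form on the cone $p\cdot q=0$.

We may then evaluate the other factors of (3.1) at fixed $[P]$, where $\delta P=d\Xi$. Let $S'_{v}$ have a simple pole at $v$ whose residue $P'$ obeys $P(v)\times P'=1$. Then $P\times S'_v$ is a constant multiple of $dv$ modulo one-forms on $M$, so it can replace $dv$ in (3.1).

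By Stokes' theorem, (3.2) turns $P\times S_{v_j}$ and $P\times S'_{v_j}$ into $\Xi(v_j)\times P(v_j)$ and $\Xi(v_j)\times P'$. Their wedge product is $dx_j(p)\wedge dy_j(q)$. We obtain
$$A_{g,N}=\frac1{g!}\int e^{-(p,p)-(q,q)}\;\pi\delta^2(p\cdot q)\,[dp][dq]\prod_{j=1}^g[dx_j(p)][dy_j(q)].\tag{3.3}$$
The integral runs over the total space of $E$ on $\mathcal C^g$. The measure is pulled back by the period map, with $[dz]=d^2z/\pi$ for each orthonormal complex coordinate.

The constants that we dropped have the form $c_0c_1^gc_2^N$. Thus (3.3) fixes the overall normalization, the string coupling and the scale of the vertices.

### 3.3 Reduction to Characteristic Forms

Let $Y=\mathbb P(E_+)\times_M\mathbb P(E_-)\times_M\mathcal C^g$. Locally $Y$ maps to the homogeneous space $\mathcal D$ of orthogonal pairs $([p],[\bar q])$ of a positive and a negative line in $H$.

At a given point choose a basis with $(e_A,e_B)=\eta_A\delta_{AB}$, $\eta_A=\pm1$, such that $e_1$ and $e_2$ span the two lines. Write
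$$p=\lambda_+\Big(e_1+\sum_{A\ne1}\zeta_Ae_A\Big),\qquad q=\lambda_-\Big(\bar e_2+\sum_{A\ne2}\zeta'_A\bar e_A\Big).$$
The delta function removes $\zeta'_1$ and leaves $|\lambda_+\lambda_-|^{2(\rho-2)}[d\lambda_+][d\lambda_-]\,\mathrm{vol}$. Here $\mathrm{vol}$ is the invariant form on $\mathcal D$ that equals $\prod_{A\ge2}[d\zeta_A]\prod_{A\ge3}[d\zeta'_A]$ at our point.

At the same point, the Chern forms of $\mathcal O(1)$ on $\mathbb P(E_\pm)$ are $\xi_+=\sum\eta_A[d\zeta_A]$ and $\xi_-=-\sum\eta_A[d\zeta'_A]$. Hence
$$(\rho-1)!\,(\rho-2)!\ \mathrm{vol}=(-1)^{\rho-1}\xi_+^{\rho-1}\xi_-^{\rho-2}.\tag{3.4}$$

For $T\in\mathrm{End}\,H$ define a $g\times g$ matrix of two-forms,
$$B^T_{ij}=\frac i{2\pi}\sum_A\eta_A\,\theta_i(Te_A)\wedge\overline{\theta_j(e_A)},\qquad B\equiv B^{\,\mathrm{id}}.$$
Let $\Pi$ be the orthogonal projector onto $\langle e_1,e_2\rangle$. Write the last product in (3.3) as $|\lambda_+\lambda_-|^{2g}\,\mathfrak m$.

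A fermionic Gaussian integral shows that the top component of $\exp\sum t_{ij}B^\Pi_{ij}$ is $(\det t)^2\,\mathfrak m$. Cayley's identity gives $\det(\partial_t)^2(\det t)^2=g!\,(g+1)!$, and therefore $(\det B^\Pi)^2=g!\,(g+1)!\,\mathfrak m$. Integrating over $\lambda_\pm$ and using $\rho+g-1=d$, we get
$$A_{g,N}=\frac{(d-1)!^2}{g!^2\,(g+1)!}\int_Y\mathrm{vol}\wedge(\det B^\Pi)^2.\tag{3.5}$$

We now remove the dependence on $\Pi$. Because the $\theta_j$ anticommute, $\det B^T$ is proportional to the matrix element of $\mathrm{Sym}^gT$ between $\theta_1\cdots\theta_g$ and its conjugate. The tensor square of $\theta_1\cdots\theta_g$ lies in $\mathrm{Sym}^g\otimes\mathrm{Sym}^g$ and is built from the $g$ antisymmetric tensors $\theta_j\wedge\theta_j$. Only the Young diagram $(g,g)$ is compatible with both properties. Let $R$ be this representation of $U(H)$. Then
$$(\det B^T)^2=\mathrm{tr}_R(T_R\,\mathcal K),\qquad \dim R=\frac{d!\,(d-1)!}{(\rho-1)!\,(\rho-2)!\,g!\,(g+1)!},$$
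where $T_R$ is the operator induced by $T$. The $\mathrm{End}\,R$-valued form $\mathcal K$ is a polynomial in $\theta_j,\bar\theta_j$ with constant coefficients, so it is closed.

The operator $\Pi_R$ is a projector of rank one, and it depends equivariantly on the point of $\mathcal D$. The Casimir $\sum t^at_a$ of $SU(H)$ is invertible on the traceless part of $\mathrm{End}\,R$. We can therefore write
$$\Pi_R-\frac{\mathrm{id}}{\dim R}=\sum_a t^at_a\cdot F$$
with $F$ equivariant. The vector fields $t_a$ preserve $\mathrm{vol}$, so
$$\mathrm{vol}\wedge\Big[(\det B^\Pi)^2-\frac{(\det B)^2}{\dim R}\Big]=d\Big[\sum_a\iota_{t_a}\mathrm{vol}\wedge\mathrm{tr}_R\big((t^a\cdot F)\,\mathcal K\big)\Big].\tag{3.6}$$
This is the mechanism of Wigner's lemma in Lie algebra cohomology [17]. The primitive is invariant, and hence globally defined on $Y$. Appendix A.1 shows that it gives no boundary term.

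Let $\gamma$ be the integral of (3.4) over the two projective spaces. It is a product of Segre forms,
$$\gamma=(-1)^{\rho-1}\,[c(E_+)^{-1}]_{\rho_-}\,[c(E_-)^{-1}]_{\rho_+-1}.$$
On the compactification $\overline M$ by admissible covers, the Mumford relation $c(E_+)c(E_-^*)=1$ holds [18]. It gives $c_\rho(E)=0$ and
$$[\gamma]=c_{\rho_+-1}(E_+)\,c_{\rho_-}(E_-)=\tfrac12\,c_{\rho-1}(E).$$
Almost all factorials in (3.4)–(3.6) cancel, and we are left with
$$A_{g,N}=\frac1{g!\;d}\int_{\mathcal C^g}\gamma\wedge(\det B)^2.\tag{3.7}$$

### 3.4 Emergence of $\kappa$ Classes

Let $U\subset\overline M$ be the open set where every node has non-trivial monodromy. Appendix A establishes three facts:

- In (3.7), $\gamma$ may be replaced by a smooth representative with compact support in $U$.
- The forms $\theta_j$ extend smoothly over $U$.
- Over $U$, the class of $B_{11}$ is that of the log canonical bundle $\Omega_{\log}$ of the universal curve.

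We can therefore integrate over the $v_j$ in the cohomology of $U$.

On each fibre, $\mathcal L$ has cohomology only in degree one, and the $\theta_j(e_A)$ restrict to a basis of it. By Leray–Hirsch, any class $\Phi$ of $\mathcal L$-charge one at $v_j$ has the form $\sum_A\theta_j(e_A)\wedge\Phi^A$, with $\Phi^A$ independent of $v_j$. Since $\frac i{2\pi}\int\bar e_A\wedge e_B=-\eta_A\delta_{AB}$, we find
$$\int_{v_j}B_{ij}\wedge\Phi=-\Phi\big|_{v_j=v_i}\qquad(i\ne j).\tag{3.8}$$
This is a twisted version of the contraction formula of Kawazumi and Morita [19].

Now expand
$$(\det B)^2=\sum_{\sigma,\sigma'\in S_g}\mathrm{sgn}(\sigma\sigma')\prod_iB_{i\sigma(i)}B_{i\sigma'(i)} .$$
Each orbit of size $m$ of the group generated by $\sigma,\sigma'$ is a connected graph with $m$ vertices and $2m$ edges. After $m-1$ uses of (3.8) it contributes
$$(-1)^{m-1}\int_{v}B_{11}^{\,m+1}=(-1)^{m-1}\kappa_m .$$
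The signed number $T_m$ of transitive pairs in $S_m$ obeys
$$\exp\sum_{m\ge1}T_m\frac{x^m}{m!}=\sum_{m\ge0}\frac{x^m}{m!}\Big(\sum_{\sigma\in S_m}\mathrm{sgn}\,\sigma\Big)^2=1+x .$$
Thus $T_m=(-1)^{m-1}(m-1)!$, and an orbit has total weight $(m-1)!\,\kappa_m$. Summing over the partitions into orbits gives
$$\int_{v_1,\dots,v_g}(\det B)^2=\sum_{\sigma\in S_g}\ \prod_{\text{cycles }c\text{ of }\sigma}\kappa_{|c|}.$$
The right side is the push-forward of $\psi_{N+1}^2\cdots\psi_{N+g}^2$ from the moduli space with $g$ extra untwisted points [20], where the $\psi_i$ now denote cotangent line classes. Hence
$$A_{g,N}=\frac{I}{g!\;d},\qquad I=\frac12\int_{\overline{\mathcal M}_{g,N+g}(B\mathbb Z_n)}c_{\rho-1}(E)\,\psi_{N+1}^2\cdots\psi_{N+g}^2 .\tag{3.9}$$

### 3.5 Closed Formula

Let $\mathbb C^*$ act on $\mathbb C^2$ with weights $(t,t)$. The obstruction bundle of $[\mathbb C^2/\mathbb Z_n]$ is $E^*$ with weight $t$. The orbifold Gromov–Witten invariant $\langle\tau_2(1)^g\phi_{k_1}\cdots\phi_{k_N}\rangle_g$ therefore equals $(-1)^{\rho-1}\,2t\,I$. We evaluate it with two published theorems.

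1. **The crepant resolution theorem in type A** (Hu [21], building on Zhou [22], with the change of variables of [15]). In every genus, the equivariant ancestor invariants of $[\mathbb C^2/\mathbb Z_n]$ equal those of its resolution. One sums over curve classes and continues the Novikov variable of $\alpha_{ab}$ to $\omega^{a-b}$. The field $\phi_k$ becomes the combination of exceptional curves with periods $2\pi i\,\alpha_{ab}(\phi_k)$.

2. **Maulik's formula** ([23], Theorem 1.1). In non-zero degree, the invariants of the resolution are divisible by $2t$. For divisor classes $\delta_i$, the coefficient of $2t$ in $\langle\tau_2(1)^g\delta_1\cdots\delta_N\rangle_g$ vanishes unless the curve class is a multiple $m\alpha$ of a positive root. In that case it is
$$\frac{d!}{(\rho-1)!}\Big(-\frac1{12}\Big)^g\,m^{\rho-1}\prod_i(\alpha\cdot\delta_i).$$

Degree zero does not contribute. It would need a Hodge class of degree $2g+N-3$, whereas the highest one available is $\lambda_g^2$, which vanishes for $g\ge1$.

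Ancestors and descendants also agree at order $t$. Their difference is supported on maps with a rational tail of positive degree, and such a tail supplies one factor of $t$. The rest of the curve supplies another. Indeed, it either has positive degree or involves the integral over the surface of $N\ge3$ compactly supported divisor classes.

We sum over $m$ with the Lipschitz formula
$$\sum_{m\ge1}m^{\rho-1}e^{2\pi imx}=\frac{(\rho-1)!}{(-2\pi i)^{\rho}}\sum_{m\in\mathbb Z}\frac1{(x+m)^{\rho}} .$$
All signs cancel, and (3.9) becomes
$$A_{g,N}=\frac{(3g-4+N)!}{12^g\,g!\,(2\pi)^{2g-2}}\sum_{a>b}\sum_{m\in\mathbb Z}\frac{\prod_i\alpha_{ab}(\phi_{k_i})}{\left(\frac{a-b}n+m\right)^{2g-2+N}}.\tag{3.10}$$

To reach (1.2), put $\ell=a-b+mn$, so that
$$\alpha_{ab}(\phi_k)=\omega^{(b+1/2)k}\,e^{i\pi\ell k/n}\,\frac{\sin(\pi\ell k/n)}{\pi n}.$$
The phases multiply to $(-1)^{s(\ell+1)}$. The summand is independent of $b$ and even in $\ell$, so the sum becomes $n\sum_{\ell\ge1}$. This proves (1.2).

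We note two checks. For $n=2$, $g=0$, $N=4$, the integral (3.7) is the degree $\frac12$ of the Hodge bundle of the Legendre family, divided by $|\mathbb Z_2|$. Formula (1.2) also gives $\frac14$.

The second check tests the whole dependence on $N$. Near a wall, $SO(4)$ symmetry and scaling with the string coupling require the genus $g\ge2$ partition function to behave as $(\nu\cdot X)^{4g-4}/|X|^{6g-6}$. Since $\nu$ is null, one sees directly that (3.10) is exactly the $N$-th derivative (2.3), at the orbifold point, of
$$F_g=\frac{(3g-4)!}{12^g\,g!\,(2\pi)^{2g-2}}\sum_{a>b}\sum_{m\in\mathbb Z}\frac{\big(2\nu\cdot(X_a-X_b+m\mathbf e)\big)^{4g-4}}{|X_a-X_b+m\mathbf e|^{6g-6}}.\tag{3.11}$$
Neither of these two requirements was used in the derivation.

## 4. Scattering Amplitudes in the $\mathcal N=2$ Minimal String

### 4.1 Four Point Functions

Let $f(\phi_1,\dots,\phi_4;X)=A_{0,4}$. Away from the walls it satisfies
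$$\partial^\mu_{\phi_5}f(\phi_1,\dots,\phi_4)\ \text{ is symmetric in }\phi_1,\dots,\phi_5,\tag{4.1}$$
$$\partial_\phi\cdot\partial_{\phi'}\,f=0\quad\text{for all }\phi,\phi'.\tag{4.2}$$

To see (4.1), pull a contour of $\tilde G^+$ through $\langle J^{--}(\mu_1)J^{--}(\mu_2)\prod\phi_i\rangle$. This shows that $\langle J^{--}(\mu_1)G^-(\mu_2)\prod\phi_i\rangle$ is antisymmetric in $\mu_1,\mu_2$. It is thus a two-form on $\mathcal M_{0,5}$ with no preferred puncture, and the same holds for the right-movers. By (2.3), this gives (4.1) along null vectors, which span $\mathbb C^4$.

Equation (4.2) is the flat limit of a result of Lin, Shao, Wang and Yin ([9], eq. (3.1)). They show that supersymmetry forces the four-derivative coupling of the tensor multiplets in type IIB on K3 to obey
$$\nabla_{(e}\cdot\nabla_{f)}f^{(4)}_{abcd}=\text{a linear combination of terms } f^{(4)}\delta\text{ with constant coefficients}.$$
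The tree level part of $f^{(4)}$ is the integrated four point function. Duality enters in [9] only to fix the constants, which we do not need.

The coordinates $X$ are $\sqrt{\mathrm{Vol}(K3)}$ times normal coordinates on the K3 moduli space. The term $\partial_\phi\cdot\partial_{\phi'}f$ therefore carries an extra factor $\mathrm{Vol}(K3)$. This factor is absent from the right side, and from the terms along the dilaton and RR directions. The ALE limit gives (4.2).

Now consider a Taylor coefficient $\partial^{\mu_5}_{\phi_5}\cdots\partial^{\mu_N}_{\phi_N}f(\phi_1,\dots,\phi_4)$ at the orbifold point. By (4.1), any $\phi_i$ with $i\ge5$ can be exchanged with any of the first four. These exchanges generate all permutations of the $\phi_i$ at fixed $\mu_i$. As derivatives commute, the coefficient is then symmetric in the $\mu_i$ as well. By (4.2) it is traceless.

A symmetric traceless tensor is determined by its values on null vectors. By (2.3), these values are the amplitudes (3.10) with $g=0$. Consider the function
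$$f=(2\pi)^2\sum_{a>b}\sum_{m\in\mathbb Z}\frac{\prod_{i=1}^4\alpha_{ab}(\phi_i)}{|X_a-X_b+m\mathbf e|^2}.\tag{4.3}$$
It satisfies (4.1) and (4.2), and its null derivatives at $X^0$ are (3.10). It therefore has the same Taylor series as the true amplitude.

Both functions are harmonic, and hence real analytic, on the complement of the walls. This complement is connected because the walls have codimension four. So (4.3) holds everywhere.

The scale in (2.1) did not have to be assumed. With an unknown scale $c$, the same argument gives (4.3) with $X-X^0$ replaced by $c(X-X^0)$. This function is periodic and regular off the walls only for $c=1$, or for $c=-1$ when $n=2$, which is a symmetry.

### 4.2 $N$-point Functions

In the limit (2.4) only the terms with $m=0$ survive in (4.3). We divide the $N$-point amplitude by $(2\pi n)^2\epsilon^{2-N}$ and call the result $\mathcal A_N$.

Let $m_1,m_2,m_3,m_4$ count the derivatives $\partial_Z,\partial_{\bar Z},\partial_W,\partial_{\bar W}$. At $W=0$ the result vanishes unless $m_3=m_4$. Put $K=m_1+m_3$ and $L=m_2+m_3$, so that $K+L=N-4$. Then
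$$\partial_Z^{m_1}\partial_{\bar Z}^{m_2}(\partial_W\partial_{\bar W})^{m_3}\frac1{|Z|^2+|W|^2}\Big|_{W=0}=\frac{(-1)^{m_1+L}K!\,L!}{Z^{K+1}\bar Z^{L+1}},$$
and with (2.5) we obtain
$$\mathcal A_N=\frac{(-1)^{m_1+L}K!\,L!}{2n^2}\sum_{a\ne b}\frac{\prod_i(\omega^{ar_i}-\omega^{br_i})}{(\omega^a-\omega^b)^{K+1}(\omega^{-a}-\omega^{-b})^{L+1}}.$$

Set $a=b+j$ modulo $n$, and let $Q=\sum r_i-K+L$. The summand is
$$4(-1)^L\,\omega^{(b+j/2)Q}\;\frac{\prod_i\sin(\pi jr_i/n)}{\sin^{N-2}(\pi j/n)} .$$
The sum over $b$ imposes $Q=ns$, and we find
$$\mathcal A_N=(-1)^{m_1+s}\,K!\,L!\;D_s ,\tag{4.4}$$
which is (1.3).

The amplitude can be non-zero only for $2\le s\le N-2$. Indeed $s\le0$ is impossible since $r_i\ge1$. For $s=1$ we have $\sum(r_i-1)<n-2$, so spin $\frac{n-2}2$ does not occur. The upper bound follows by exchanging $r_i\leftrightarrow n-r_i$ and $K\leftrightarrow L$.

In terms of $h_i$, the selection rule reads
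$$\sum_ih_i=n+2+l_1+\frac n2\,l_2,\qquad l_1=L,\quad l_2=N-2-s,\qquad 0\le l_{1,2}\le N-4 .$$
This is exactly the R-charge conservation law found directly in the coset in [5], including its range.

For $s=2$ we have $\sum(r_i-1)\le2(n-2)$. The level truncation is then inactive, and $D_2$ counts ordinary $SU(2)$ singlets. Four representations of dimensions $r_i<n$ with $\sum r_i=2n$ contain $\min(\min_i r_i,\ n-\max_i r_i)$ singlets. Hence
$$\mathcal A_4=\min_i\{r_i,\,n-r_i\}\;\delta_{\sum r_i,\,2n},\tag{4.5}$$
which is the conjecture of [4].

### 4.3 Comparison with the $(1,n)$ Minimal String

Let $T_{(r,1)}$ be the tachyons of the $(1,n)$ string. In [5], the amplitudes with $s=2$ were identified with $\langle\prod T_{(r_i,1)}\rangle$, and those with $s=N-2$ with $\langle\prod T_{(n-r_i,1)}\rangle$, up to the normalization of each vertex. Formula (4.4) evaluates all of these correlators. For $n=2$ and $L=0$ it gives $(N-4)!$ up to sign, in agreement with the matrix model computation in [5].

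The identification cannot be extended to all $s$. For $n=2$ there is a single tachyon of this type, and the six point amplitudes with $(K,L)=(2,0),(1,1),(0,2)$ have absolute values $2,1,2$. If all three were the same bosonic correlator up to vertex normalizations, these values would form a geometric progression.

The same obstruction exists for every $n$. Take $2n$ vertices with $r=1$ and $2n$ with $r=n-1$, so that the two candidate bosonic correlators coincide. Of the vertices with $r=n-1$, leave four unraised, and divide the others equally between $G^-_LG^-_R$ and $\tilde G^-_L\tilde G^-_R$. Let $0$, $n$ or $2n$ of the vertices with $r=1$ carry $G^-_LG^-_R$, and let the rest carry $\tilde G^-_L\tilde G^-_R$.

In all three cases $s$ is even and $D_s=1$. The absolute values of the amplitudes are
$$(n-2)!\,(3n-2)!,\qquad (2n-2)!^2,\qquad (3n-2)!\,(n-2)!\,.$$
The outer two are equal and the middle one is strictly smaller, so they are not a geometric progression. The tachyon dictionary thus describes a proper subset of the amplitudes of the $\mathcal N=2$ minimal string.

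## 5. Discussion: Toward Higher Genus in the Minimal String

The tree level function (4.3) agrees with what heterotic/type II duality predicts [4,8,9]. Since we derived it within perturbative type II theory, (4.5) completes the test of the duality proposed in [4], up to an overall normalization. We know of no earlier prediction for the higher genus amplitudes (1.2).

We conjecture that (3.11) gives the moduli dependence of the partition function everywhere. In the limit (2.4), the genus $g$ amplitudes with only $G^-$ insertions would then be $(3g-4+N)!/g!$ times genus $g$ Verlinde numbers of $SU(2)_{n-2}$, up to signs and the normalization of the coupling. We have not shown this. Section 3 gives only derivatives along $\nu$, and (3.11) is not harmonic, so the argument of section 4.1 does not apply.

We have also not treated $N\le2$, or the additional physical states of [5] that do not correspond to ALE moduli. Finally, any matrix model dual of the $\mathcal N=2$ minimal string must reproduce the factor $K!\,L!$ in (4.4). By section 4.3, it cannot do so through the correlators of the $T_{(r,1)}$ under the dictionary of [5].

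## Appendix A. Boundary Terms

### A.1 Stokes' Theorem

We use Gaffney's theorem [24]: on a complete Riemannian manifold, $\int d\Upsilon=0$ if $\Upsilon$ and $d\Upsilon$ are integrable. It suffices to find a complete metric of finite volume in which both forms are bounded.

Replace $\hat C$ by a connected component, and let $\tau$ generate its deck group. Pass to a finite cover of $Y$ which is a manifold and on which the $v_j$ lift to points $\hat v_j\in\hat C$. Choose a projective normal crossing compactification that maps to $\overline M$. Let $\varpi$ be the sum of

- a complete Kähler form of Poincaré type;
- $\xi_++\xi_-$ plus a large multiple of the Chern form $c_1(E)$;
- the curvature forms of the biextension metric (Betti forms) along the sections $\tau\hat v_j-\hat v_j$ of the Jacobian of $\hat C$.

Up to a positive constant, $B_{jj}$ is one of the semipositive eigencomponents of the $j$-th Betti form.

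The data $(E_+,[p],[\bar q],x_1,\dots,x_g)$ define a local map from $Y$ to a homogeneous space of $U(H)\ltimes(H^*)^g$ with compact stabilizer. By construction, $\varpi$ is complete and dominates the pull-back of an invariant metric on this space. Both sides of (3.6), and the primitive, are pull-backs of invariant forms. They are therefore bounded.

The local potentials of $\varpi$ grow at most logarithmically at the boundary. This is shown in [25] for Hodge metrics and in [26] for the biextension metric. After we add a multiple of the logarithm of the absolute value of a boundary equation, they are bounded above. Hence $\varpi$ extends to a closed positive current.

The volume of $Y$ is the mass of the top non-pluripolar power of this current. That mass is finite on any compact Kähler manifold [27]. So (3.6) integrates to zero. The same construction, without $\xi_\pm$, applies to $\mathcal C^g$.

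### A.2 Vanishing of $\gamma$ at Untwisted Nodes

We claim that $c_{\rho-1}(E)$ vanishes on the normalization of each boundary divisor whose node is untwisted. There are two cases.

Suppose that the node is non-separating, or that $\mathcal L$ is non-trivial on both sides. The residue at the node then maps $E$ onto a flat bundle of rank two. The kernel has rank $\rho-2$, so $c_{\rho-1}(E)=0$.

Otherwise $\mathcal L$ is trivial on an unmarked side of genus $g'\ge1$. Then $E$ is a sum of bundles of ranks $2g'$ and $2(g-g')-2+N$. Both ranks are positive because $N\ge3$. Both top Chern classes vanish by the Mumford relation, so again $c_{\rho-1}(E)=0$.

By a theorem of Deligne ([28], 8.2.7), the class then vanishes on the union of these divisors, which is $\overline M\setminus U$. It therefore has a smooth representative with compact support in $U$.

The Hodge metric is good in the sense of Mumford [25]. So the Chern form $\gamma$ differs from the smooth representative of its class by $d\Upsilon$, where $\Upsilon$ and $d\Upsilon$ are bounded in the Poincaré metric. The form $(\det B)^2$ is closed and is bounded in the metric of A.1. By Gaffney's theorem, the replacement does not change (3.7).

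### A.3 The Class of $B_{11}$

A circle with non-trivial monodromy has no cohomology. So $H$ extends over $U$ as a flat bundle, whose fibre at a nodal curve is the sum of the spaces $H$ of the components. The groups $H^0$ and $H^2$ of $\mathcal L$ vanish on every fibre.

At a twisted node, a section of $E_\pm$ has no residue. Its equivariant primitive is therefore holomorphic on the total space of $\hat C$. The same is true at the $z_i$. Hence $\theta$ extends smoothly. Equivariance under the stabilizer of a point above $z_1$ forces $\theta$ to vanish along that section.

Over smooth curves, (3.8) identifies $-B_{12}$ with the twisted diagonal. This is the sum of the graphs of the deck transformations in $\hat C\times\hat C$, weighted by the character of $\mathcal L$.

Restrict this class to the diagonal. The identity contributes minus the canonical class of $\hat C$. The other elements contribute minus each ramification point, because a non-trivial character sums to $-1$ over the non-identity elements of a stabilizer. Thus $B_{11}=\Omega_{\log}$ in cohomology over $M$.

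Over $U$, the difference of these two classes is then a combination of vertical divisors. On a component of genus $g'$ with $N'$ special points, both have degree $2g'-2+N'$. The difference is therefore pulled back from $U$. Both classes vanish along $z_1$, so it is zero.

## Appendix B. Topological Gravity

It was observed in [5] that (4.5) is proportional to the four point function of topological gravity coupled to the $(n-1)$-th minimal matter, that is, of the $(n+1)$-spin theory. The authors asked whether this persists for the amplitudes with $s=2$ and $L=N-4$.

For these amplitudes, the labels $a_i=n-r_i$ obey $\sum a_i=(N-2)(n+1)-2$. Under this condition, the genus zero $(n+1)$-spin correlator is [29]
$$\langle a_1\cdots a_N\rangle=\frac{(N-3)!}{(n+1)^{N-3}}\,\dim\Big[\bigotimes_i\mathrm{Sym}^{\,n-1-a_i}\mathbb C^2\Big]^{SU(2)} .$$
The last factor is $D_2$. Comparing with (4.4) at $K=0$, we find
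$$\mathcal A_N=\frac{(n+1)^{N-3}}{N-3}\,\langle a_1\cdots a_N\rangle .$$
The proportionality therefore holds for all $N$, with a factor $1/(N-3)$ that cannot be absorbed into the vertices.
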